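\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A Direct Proof of the Existence of Ground States in Second Order Multi-population Mean-field Games Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kong, Wei and Zeng gave conditions on the interaction coefficients for the existence and non-existence of ground states in two-population ergodic Mean-field Games systems with mass critical couplings. We give a short proof of their theorem. One variation of the energy, followed by Harnack's inequality, shows that the minimizing densities are positive. The value functions are then read off from the optimal fluxes. The proof uses no duality, no existence theory for ergodic Hamilton--Jacobi equations and no optimizer of the Gagliardo--Nirenberg inequality. Only the global $W^{1,p}$ regularity for large $p$ needs a further condition on the confining potentials. This condition is implicit in the original proof, and an example shows that it cannot be dropped.
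\end{abstract}

\section{Introduction}

Mean-field Games, introduced in \cite{HMC,LL}, model equilibria among many small rational agents. Each agent steers a diffusion $dX_t=v_t\,dt+\sqrt2\,dB_t$ and pays a cost that depends on its speed, its position and the surrounding density. For two populations and a long-time average cost, equilibria are described by
\begin{equation}\label{mfg}
\begin{cases}
-\Delta u_i+H(\nabla u_i)+\lambda_i=V_i(x)+f_i(m_1,m_2),&x\in\R^N,\\
\Delta m_i+\nabla\cdot\big(m_i\nabla H(\nabla u_i)\big)=0,&x\in\R^N,\\
m_i\ge0,\quad\int m_i=1,&i=1,2.
\end{cases}
\end{equation}
The second equation is understood weakly, and integrals are over $\R^N$ unless a domain is shown. The Hamiltonian is $H(p)=C_H|p|^\gamma$ with $C_H>0$ and $\gamma>1$, and its Legendre transform is $L(v)=C_L|v|^{\gamma'}$. As in Kong, Wei and Zeng \cite{KWZ}, we assume throughout that
\[
r:=\gamma'=\frac{\gamma}{\gamma-1}>N,\qquad\text{so that}\qquad q:=1+\frac rN>2 .
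\]
The mass critical couplings are $f_i=-\partial_iG$, where
\[
G(s_1,s_2)=\frac1q\Big(\alpha_1s_1^q+\alpha_2s_2^q+2\beta(s_1s_2)^{q/2}\Big),\qquad \alpha_1,\alpha_2>0,\quad\beta\in\R .
\]
Since $q>2$, the functions $f_i$ are locally H\"older continuous on $[0,\infty)^2$.

To describe the variational structure, let $\ell(m,w)=mL(w/m)$ for $m>0$, $\ell(0,0)=0$, and $\ell=+\infty$ otherwise. Equivalently,
\[
\ell(m,w)=\sup\{am+p\cdot w:\ a+H(p)\le0\}.
\]
Thus $\ell$ is lower semicontinuous, convex and positively $1$-homogeneous, hence subadditive. Put $K(m,w)=\int\ell(m,w)$ and
\[
\mathcal A=\Big\{(m,w)\in W^{1,r}(\R^N)\times L^1(\R^N;\R^N):\ m\ge0,\ \int m=1,\ \Delta m=\nabla\cdot w,\ K(m,w)<\infty\Big\}.
\]
With $\mathcal K_i=\{(m,w)\in\mathcal A:\int V_im<\infty\}$, ground states are the minimizers of
\begin{equation}\label{min}
e_{\alpha_1,\alpha_2,\beta}=\inf_{\mathcal K_1\times\mathcal K_2}\mathcal E,\qquad
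\mathcal E=\sum_{i=1}^2\Big(K(m_i,w_i)+\int V_im_i\Big)-\int G(m_1,m_2).
\end{equation}
The threshold for existence is the Gagliardo--Nirenberg constant
\begin{equation}\label{astar}
a^*=\inf_{(m,w)\in\mathcal A}\frac{q\,K(m,w)}{\int m^q}.
\end{equation}
In \cite{KWZ} this infimum is restricted to densities with a finite moment and is written $(M^*)^{\gamma'/N}$. Lemma \ref{lem:dense} shows that the restriction does not change its value.

We refer to three conditions on the potentials:
\begin{itemize}
\item[(H1).] $V_i\in C^1(\R^N)$, $\inf V_i=0$, and $V_i(x)\to+\infty$ as $|x|\to\infty$;
\item[(H2).] $C^{-1}|x|^b\le V_i(x)\le Ce^{\delta|x|}$ for large $|x|$, with some $b,\delta,C>0$;
\item[(H3).] $C^{-1}V_i(x)\le V_i(y)\le CV_i(x)$ for large $|x|$ and $|y-x|<2$, with some $C>0$.
\end{itemize}

\subsection{Main Results}

We prove the existence and non-existence theorem \cite[Theorem 1.1]{KWZ}, on which the rest of that paper is built, in the following form.

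\begin{theorem}\label{thm}
Assume (H1).
\begin{itemize}
\item[(i).] If $0<\alpha_1,\alpha_2<a^*$ and $\beta<\beta_*:=\sqrt{(a^*-\alpha_1)(a^*-\alpha_2)}$, then \eqref{min} has a minimizer. For every minimizer $(m_1,w_1,m_2,w_2)$ there are $u_i\in C^2(\R^N)$ and $\lambda_i\in\R$ such that \eqref{mfg} holds and $w_i=-m_i\nabla H(\nabla u_i)$.

The densities $m_i$ are positive. They belong to $W^{1,p}(\R^N)$ for $1<p\le r$ and to $W^{1,p}_{\rm loc}(\R^N)$ for all $p\in(1,\infty)$. Under (H3), they belong to $W^{1,p}(\R^N)$ for all $p\in(1,\infty)$.
\item[(ii).] If $\alpha_1>a^*$, or $\alpha_2>a^*$, or $\beta>\beta^*:=\frac12(2a^*-\alpha_1-\alpha_2)$, then $e_{\alpha_1,\alpha_2,\beta}=-\infty$ and \eqref{min} has no minimizer.
\end{itemize}
\end{theorem}

\begin{remark}
The statement printed in \cite{KWZ} assumes (H1) and (H2), and it needs two corrections. First, the exponent $\frac12+\frac{\gamma'}{N}$ in its coupling terms is a misprint for $\frac q2=\frac12+\frac{\gamma'}{2N}$, the exponent in its energy. Second, it claims $m_i\in W^{1,p}(\R^N)$ for all $p>1$ without listing (H3). The proof in \cite{KWZ} does use (H3), as a hypothesis of \cite[Lemma 2.1]{KWZ}, and (H3) is listed in the one-population theorem of \cite{CKWZ}. Appendix \ref{app} shows that this regularity claim is false under (H1) and (H2) alone. Every other assertion of the printed theorem is proved here under (H1) only.
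\end{remark}

The main task is to pass from a minimizer to a solution of \eqref{mfg}. The proof in \cite{KWZ} follows Cesaroni and Cirant \cite{CC} and Cirant, Kong, Wei and Zeng \cite{CKWZ}. It linearizes the energy and applies a minimax theorem over a class of test functions with prescribed growth. It solves the ergodic Hamilton--Jacobi equation on $\R^N$ separately (see \cite{BM}), and uses global gradient bounds to match that solution with the minimizer. The recent work \cite{KTZ} also relies on linearization and on this solvability theory. For part (ii), \cite{KWZ} uses an optimizer of \eqref{astar} from \cite{CKWZ}, its exponential decay and Pohozaev identities.

Our proof needs none of these steps. If $m>0$, compactly supported variations of both signs are admissible. Variations of $w$ by divergence-free fields show that $-\nabla L(w/m)$ is a gradient $\nabla u$. Variations of $(m,w)$ by $(\varphi,\nabla\varphi)$ then give the Hamilton--Jacobi equation for $u$. Positivity follows from Harnack's inequality once $w/m\in L^r_{\rm loc}$, and this bound comes from a single variation and the subadditivity of $\ell$. For part (ii) we use compactly supported near-optimizers. We quote only classical linear results: Morrey's embedding, the Poincar\'e lemma, the $L^p$ boundedness of Riesz transforms, interior regularity for Poisson's equation, and Harnack's inequality.

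The closest method is that of M\'esz\'aros and Silva \cite{MS}, who treat $r>N$ on bounded domains, also for several populations. The use of Harnack's inequality for $m$ and of a bootstrap for $u$ is found there. They obtain $w/m\in L^r$ and the value function by computing the subdifferential of $K$ and introducing Lagrange multipliers; the explicit variations above replace that analysis. Recovering a potential from divergence-free variations is the classical way of finding the pressure in fluid mechanics. The minimization and the dilations in Lemma \ref{lem:min} follow \cite{KWZ}.

Section \ref{sec:pre} proves the basic estimates for the two equations, and Section \ref{sec:ex} proves Theorem \ref{thm}. The example in Appendix \ref{app} is not used in the proof.

\section{Preliminary Results}\label{sec:pre}

We write $c,C$ for positive constants that may change from line to line. A \emph{bump} is a dilate $\zeta$ of $\exp(-1/(1-|x|^2))\mathbf 1_{\{|x|<1\}}$, normalized so that $\int\zeta=1$. The function $|\nabla\zeta|^r\zeta^{1-r}$ is bounded on $\{\zeta>0\}$, so $(\zeta,\nabla\zeta)\in\mathcal K_i$.

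\subsection{Hamilton--Jacobi Equations}

Because $r>N$, weak solutions are regular by a linear bootstrap. The estimates below are known (compare \cite{CC,CKWZ,MS}), and we include their proof.

\begin{lemma}\label{lem:hj}
Let $u\in W^{1,\gamma}_{\rm loc}(\R^N)$ be a weak solution of $-\Delta u+H(\nabla u)=h$ with $h\in L^\infty_{\rm loc}$. Then $u\in C^1$, and $u\in C^2$ if $h$ is locally H\"older continuous. Moreover, with $C=C(N,\gamma,C_H)$,
\begin{gather}
\int_{B_1(x)}|\nabla u|^\gamma\le C+C\int_{B_2(x)}|h|,\label{cacc}\\
|\nabla u(x)|\le C\rho^{1-r}\quad\text{whenever }|h|\le\rho^{-r}\text{ in }B_{2\rho}(x).\label{grad}
\end{gather}
\end{lemma}

\begin{proof}
Test the equation with $\eta^r$, where $\eta$ is a cut-off function between $B_1(x)$ and $B_2(x)$. Young's inequality gives $r\eta^{r-1}|\nabla\eta||\nabla u|\le\frac12\eta^rH(\nabla u)+C|\nabla\eta|^r$, and \eqref{cacc} follows.

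On a ball $B$, the function $u$ is the Newtonian potential of $\mathbf 1_B\Delta u$ plus a harmonic function. Young's convolution inequality therefore gives, for $B'\Subset B$ and $1\le\sigma,t\le\infty$,
\[
\|\nabla u\|_{L^t(B')}\le C\big(\|\Delta u\|_{L^\sigma(B)}+\|\nabla u\|_{L^1(B)}\big)\quad\text{if }\ \frac1\sigma-\frac1t<\frac1N .
\]
A bound for $\nabla u$ in $L^s(B)$ with $s\ge\gamma$ bounds $\Delta u$ in $L^{s/\gamma}(B)$. Since $\frac\gamma s\le\frac1s+\frac1r$, we may take $\frac1t=\max\{\frac1s-\kappa,0\}$ with $\kappa=\frac12(\frac1N-\frac1r)>0$. Starting from \eqref{cacc}, finitely many steps bound $\nabla u$ in $L^\infty(B_{1/2}(x))$ in terms of $\|h\|_{L^\infty(B_2(x))}$. Hence $\Delta u\in L^\infty_{\rm loc}$ and $\nabla u$ is locally H\"older continuous. If $h$ is too, then so is $\Delta u$, and $u\in C^2$ by \cite[Chapter 4]{GT}.

This also proves \eqref{grad} for $\rho=1$. For general $\rho$, apply that case to $y\mapsto\rho^{r-2}u(x+\rho y)$, which solves the equation with right-hand side $\rho^rh(x+\rho y)$.
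\end{proof}

\subsection{Fokker--Planck Equations}

The first estimate is also standard; see \cite{MS,CC}.

\begin{lemma}\label{lem:fp}
Let $(m,w)\in\mathcal A$ and $1<p<\infty$. Then $\|\nabla m\|_p\le C_p\|w\|_p$, and $w\in L^p_{\rm loc}$ implies $\nabla m\in L^p_{\rm loc}$. Moreover,
\begin{equation}\label{apriori}
\|m\|_\infty+\|m\|_{W^{1,r}}+\|w\|_r\le C\big(1+K(m,w)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $m,w\in L^1$, the Fourier transform of $\Delta m=\nabla\cdot w$ gives $\nabla m=\Pi w$, where $\Pi$ has symbol $\xi\otimes\xi/|\xi|^2$. The entries of $\Pi$ are products of Riesz transforms, so $\Pi$ is bounded on $L^p$. For a cut-off function $\eta$, the field $\nabla m-\Pi(\eta w)$ is harmonic in the interior of $\{\eta=1\}$. This gives the local statement.

Write $K=K(m,w)$. We have $C_L\|w\|_r^r\le\|m\|_\infty^{r-1}K$, so Morrey's inequality yields
\[
\|m\|_\infty\le C\big(\|m\|_1+\|\nabla m\|_r\big)\le C\big(1+\|m\|_\infty^{1-1/r}K^{1/r}\big).
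\]
As $\|m\|_\infty$ is finite, it is at most $C(1+K)$, and \eqref{apriori} follows.
\end{proof}

The dilations $(m_t,w_t)=(t^Nm(t\,\cdot),t^{N+1}w(t\,\cdot))$ preserve $\mathcal A$ and multiply both $K$ and $\int m^q$ by $t^r$. Also $K>0$ on $\mathcal A$, since $w=0$ would force $\nabla m=0$. We may thus take $K=1$ in \eqref{astar}, and \eqref{apriori} shows that $a^*>0$.

We use the classical Harnack inequality in the following form.

\begin{lemma}[Serrin \cite{Se}, Trudinger \cite{Tr}]\label{lem:harnack}
Let $0\le m\in W^{1,r}(B_{4\rho})$ be a weak solution of $\Delta m=\nabla\cdot(mv)$, where $\rho^{1-N/r}\|v\|_{L^r(B_{4\rho})}\le A$. Then $\sup_{B_\rho}m\le C(N,r,A)\inf_{B_\rho}m$.
\end{lemma}

The references treat $N\ge2$. For $N=1$, a primitive $I$ of $v$ has oscillation at most $CA$, and $me^{-I}$ is a nonnegative affine function of $\int^xe^{-I}$. The inequality is then immediate.

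The next lemma takes the place of an optimizer of \eqref{astar}.

\begin{lemma}\label{lem:dense}
The infimum \eqref{astar} is unchanged if it is taken over smooth, compactly supported pairs in $\mathcal A$.
\end{lemma}

\begin{proof}
Let $(m,w)\in\mathcal A$. For $R\ge1$ put $\eta=\eta_0(\cdot/R)$, where $\eta_0$ is a cut-off function between $B_1$ and $B_2$. The function $g=w\cdot\nabla\eta+m\Delta\eta$ has integral zero, and
\[
\Delta(\eta m)=\nabla\cdot(\eta w+2m\nabla\eta)-g .
\]
Define a compactly supported vector measure $\mu$ by
\[
\int\psi\cdot d\mu=\int2m\nabla\eta\cdot\psi+\int\!\!\int_0^1g(x)\,x\cdot\psi(tx)\,dt\,dx .
\]
For $\psi=\nabla\varphi$ the last term equals $\int g\,(\varphi-\varphi(0))=\int g\varphi$. Hence $\Delta(\eta m)=\nabla\cdot(\eta w+\mu)$. Also $|\mu|(\R^N)\le C\int_{|x|\ge R}(m+|w|)\to0$ as $R\to\infty$.

For a bump $\zeta$, set
\[
\tilde m=\zeta*(\eta m+|\mu|),\qquad \tilde w=\zeta*(\eta w+\mu)+\nabla\zeta*|\mu| .
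\]
This pair is smooth and compactly supported, and $\Delta\tilde m=\nabla\cdot\tilde w$. Subadditivity of $\ell$ and Jensen's inequality give
\[
K(\tilde m,\tilde w)\le K(m,w)+|\mu|(\R^N)\,C_L\int_{\{\zeta>0\}}(\zeta+|\nabla\zeta|)^r\zeta^{1-r}.
\]
As $R\to\infty$, the last term tends to zero and $\tilde m\to\zeta*m$ in $L^1\cap L^q$. To conclude, divide the pair by $\int\tilde m$, let $R\to\infty$, and then let $\zeta$ concentrate at the origin.
\end{proof}

\section{Existence of Ground States}\label{sec:ex}

We assume (H1) and begin with the minimization problem.

\begin{lemma}\label{lem:min}
In case (i) of Theorem \ref{thm}, problem \eqref{min} has a minimizer. In case (ii), $e_{\alpha_1,\alpha_2,\beta}=-\infty$.
\end{lemma}

\begin{proof}
(i). Choose $a$ with $\alpha_1,\alpha_2<a<a^*$ and $\beta\le\sqrt{(a-\alpha_1)(a-\alpha_2)}$. Then $qG(s_1,s_2)\le a(s_1^q+s_2^q)$, and \eqref{astar} gives
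\[
\mathcal E\ge\sum_{i=1}^2\Big[\Big(1-\frac a{a^*}\Big)K(m_i,w_i)+\int V_im_i\Big].
\]
By \eqref{apriori}, a minimizing sequence has a subsequence with $(m_{i,k},w_{i,k})\rightharpoonup(m_i,w_i)$ in $W^{1,r}\times L^r$. The $m_{i,k}$ are uniformly bounded and converge locally uniformly. Since $\int V_im_{i,k}\le C$ and $V_i\to\infty$, they also converge in $L^1$. Hence $\int m_i=1$, and the integrals of $G$ converge because $G$ is locally Lipschitz.

The equation $\Delta m_i=\nabla\cdot w_i$ passes to the limit. The functional $K(m,w)+\int V_im$ is convex and, by Fatou's lemma, lower semicontinuous on $\{m\ge0\}\subset L^r\times L^r$. It is therefore weakly lower semicontinuous. Finally, $C_L\|w_i\|_1^r\le K(m_i,w_i)$ by H\"older's inequality. So the limit is admissible and is a minimizer.

(ii). By Lemma \ref{lem:dense}, there are compactly supported $(m,w)\in\mathcal A$ for which $a:=qK(m,w)/\int m^q$ is arbitrarily close to $a^*$. For each such pair, $\int V_im_t$ stays bounded as $t\to\infty$. If $\alpha_1>a^*$, take $a<\alpha_1$. Estimating the mixed term by the Cauchy--Schwarz inequality, we get
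\[
\mathcal E(m_t,w_t,m,w)=\frac{a-\alpha_1}{q}\,t^r\int m^q+O(t^{r/2})\to-\infty .
\]
The case $\alpha_2>a^*$ is symmetric. If $\beta>\beta^*$, take $2a<\alpha_1+\alpha_2+2\beta$. Then
\[
\mathcal E(m_t,w_t,m_t,w_t)=\frac{2a-\alpha_1-\alpha_2-2\beta}{q}\,t^r\int m^q+O(1)\to-\infty .\qedhere
\]
\end{proof}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:el}
Let $(m_1,w_1,m_2,w_2)$ minimize \eqref{min}. Then $m_i>0$, and there are $u_i\in C^2(\R^N)$ and $\lambda_i\in\R$ such that $w_i=-m_i\nabla H(\nabla u_i)$ and \eqref{mfg} holds.
\end{lemma}

\begin{proof}
Fix $i$, write $(m,w)=(m_i,w_i)$, and keep the other pair fixed. Put
\[
F=V_i+f_i(m_1,m_2),\qquad\lambda=K(m,w)+\int Fm,\qquad h=F-\lambda .
\]
By Morrey's embedding, $f_i(m_1,m_2)$ is bounded and $h$ is locally H\"older continuous. Let $v=w/m$ on $\{m>0\}$ and $v=0$ elsewhere. Since $K(m,w)<\infty$, we have $w=mv$ a.e.

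Let $\varphi\in C_c^\infty(\R^N)$ and $z\in C_c^\infty(\R^N;\R^N)$ satisfy $\Delta\varphi=\nabla\cdot z$, and suppose that $m+t\varphi\ge0$ for small $t>0$. Compare $(m,w)$ with $(m+t\varphi,w+tz)/(1+t\tau)$, where $\tau=\int\varphi$. As $G$ is $C^1$ and the densities are bounded, minimality and dominated convergence give
\[
\frac{K(m+t\varphi,w+tz)}{1+t\tau}+t\int F(\varphi-\tau m)\ge K(m,w)+o(t).
\]
After multiplication by $1+t\tau$, this reads
\begin{equation}\label{var}
K(m+t\varphi,w+tz)\ge K(m,w)-t\int h\varphi+o(t)\qquad\text{as }t\downarrow0 .
\end{equation}

\emph{Step 1: positivity.} Let $\zeta$ be any bump. By subadditivity,
\[
K(m+2t\zeta,w+2t\nabla\zeta)\le K(m+t\zeta,w)+tK(\zeta,2\nabla\zeta).
\]
Together with \eqref{var} for $(\varphi,z)=(2\zeta,2\nabla\zeta)$, this yields
\[
\int\frac{\ell(m,w)-\ell(m+t\zeta,w)}{t}\le K(\zeta,2\nabla\zeta)+2\int h\zeta+o(1).
\]
The integrand on the left is nonnegative and tends a.e.\ to $(r-1)L(v)\zeta$. By Fatou's lemma, $v\in L^r_{\rm loc}$. Since $\Delta m=\nabla\cdot(mv)$ and $m\not\equiv0$, Lemma \ref{lem:harnack} shows that $m>0$ everywhere.

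\emph{Step 2: the value function.} Put $P=-\nabla L(v)\in L^\gamma_{\rm loc}$. Since $H$ and $L$ are even and conjugate,
\[
v=-\nabla H(P),\qquad\partial_w\ell(m,w)=-P,\qquad\partial_m\ell(m,w)=-H(P).
\]
The continuous function $m$ has a positive lower bound on each compact set. Hence \eqref{var} applies to both $(\varphi,z)$ and $(-\varphi,-z)$. We may also differentiate $K(m+t\varphi,w+tz)$ at $t=0$ under the integral sign, because the derivative of the integrand is bounded by $C(1+|w|^r)$ on the support of $(\varphi,z)$. Therefore
\begin{equation}\label{EL}
\int\big(P\cdot z+H(P)\varphi\big)=\int h\varphi\qquad\text{for all }\varphi,z\in C_c^\infty\text{ with }\Delta\varphi=\nabla\cdot z .
\end{equation}
Taking $\varphi=0$ and $z=\partial_j\psi\,e_k-\partial_k\psi\,e_j$ with $\psi\in C_c^\infty$ shows that $P$ is curl-free. By the Poincar\'e lemma, $P=\nabla u$ for some $u\in W^{1,\gamma}_{\rm loc}(\R^N)$. Taking $z=\nabla\varphi$ in \eqref{EL} now gives
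\[
-\Delta u+H(\nabla u)+\lambda=F
\]
weakly, and $u\in C^2$ by Lemma \ref{lem:hj}. Finally $w=mv=-m\nabla H(\nabla u)$, so the constraint $\Delta m=\nabla\cdot w$ is the second equation of \eqref{mfg}.
\end{proof}

It remains to obtain global integrability for large $p$. We use a local form of the usual Lyapunov argument, in which the Fokker--Planck equation is tested with a function of $u$; compare \cite[Appendix A]{KWZ}.

\begin{lemma}\label{lem:flux}
Under (H3), the fluxes $w_i$ in Lemma \ref{lem:el} are bounded.
\end{lemma}

\begin{proof}
Keep the notation above and let $\Delta_v=\Delta+v\cdot\nabla$. Then $\int m\Delta_v\psi=0$ for all $\psi\in C_c^2$, and $-\Delta_vu=h+(\gamma-1)H(\nabla u)\ge h$. For $\psi=\eta\,\Phi(u)$ with $\eta\ge0$ and $\Phi'\ge0$, we obtain
\begin{equation}\label{lyap}
\int m\eta\big(\Phi'(u)h-\Phi''(u)|\nabla u|^2\big)\le\int m\big(\Phi(u)\Delta_v\eta+2\Phi'(u)\nabla u\cdot\nabla\eta\big).
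\end{equation}

Since $w$ is continuous, it suffices to bound $w(x)$ for large $|x|$. Then $\rho:=V_i(x)^{-1/r}$ is small. The constants below do not depend on $x$. By (H3), $c\rho^{-r}\le h\le C\rho^{-r}$ in $B_2(x)$. So \eqref{grad}, applied with a fixed multiple of $\rho$, gives
\[
|\nabla u|\le C\rho^{1-r}\quad\text{and}\quad|v|\le C\rho^{-1}\qquad\text{in }B_1(x).
\]
Let $k=\epsilon\rho^{r-2}$, with $\epsilon>0$ fixed so small that $k|\nabla u|^2\le h/2$ in $B_1(x)$. In \eqref{lyap}, take a cut-off function $\eta$ between $B_{1/2}(x)$ and $B_1(x)$, and
\[
\Phi(s)=\arctan\big(k(s-u(x))\big),\qquad\text{so that}\quad 0<\Phi'\le k,\quad|\Phi''|\le k\Phi'.
\]
The integrand on the left is at least $\frac12m\eta\Phi'(u)h\ge0$. In $B_\rho(x)$ we have $k|u-u(x)|\le C$, so $\Phi'(u)\ge ck$ and the integrand is at least $c\rho^{-2}m$. The integrand on the right is at most $C\rho^{-1}m$. Hence
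\[
\int_{B_\rho(x)}m\le C\rho\int_{B_1(x)}m\le C\rho^{1+r}\int V_im .
\]
Lemma \ref{lem:harnack} now gives $m(x)\le C\rho^{1+r-N}$. Thus $|w(x)|=m(x)|v(x)|\le C\rho^{r-N}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Lemmas \ref{lem:min} and \ref{lem:el} give everything except the Sobolev regularity. We have $m_i\in L^1\cap L^\infty$, and $w_i$ is continuous and belongs to $L^1\cap L^r$. Under (H3), $w_i\in L^1\cap L^\infty$ by Lemma \ref{lem:flux}. The three regularity statements now follow from Lemma \ref{lem:fp}.
\end{proof}

\section{Conclusions}

For $\gamma'>N$, system \eqref{mfg} follows from compactly supported variations of the energy. This is why the existence of ground states needs no growth rate for the potentials. Their behavior at infinity matters for global regularity, as the appendix shows. We have not reproved the borderline and blow-up theorems of \cite{KWZ}, nor the lower bounds for $u_i$ used in the blow-up analysis. The range $\gamma'\le N$, which is also excluded in \cite{KWZ}, lies outside the method, since Lemmas \ref{lem:hj}--\ref{lem:harnack} all use $\gamma'>N$.

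\begin{appendices}

\section{Failure of Global Regularity without (H3)}\label{app}

The potential below contains long tubes that are closed at the end nearest the origin. Agents who enter a tube through its wall leave it by the far end, so the density there is not exponentially small. A thin spike of the potential near that end then makes $\nabla m$ large.

We use the following special case of Serrin's H\"older estimate \cite[Theorem 8]{Se}. Let $1<\gamma<N$ and $p>N/(\gamma-1)$. Suppose that $U\in W^{1,\gamma}(B_1)$ satisfies
\begin{equation}\label{serrin}
\nabla\cdot\big(a(y)|\nabla U|^{\gamma-2}\nabla U+E(y)\big)=0,\qquad|U|\le1,\quad\tfrac12\le a\le2,\quad\|E\|_{L^p(B_1)}\le1 .
\end{equation}
Then $\operatorname{osc}_{B_s}U\le Cs^\theta$ for $0<s<1$, where $C$ and $\theta>0$ depend only on $N,\gamma,p$.

\begin{proposition}
Let $N=2$ and $r=10$, so that $\gamma=10/9$. There is a smooth $V$ satisfying (H1) and (H2) such that, for $V_1=V_2=V$ and any $\alpha_1,\alpha_2,\beta$, system \eqref{mfg} has no solution with $u_1,u_2\in C^2(\R^2)$ and $m_1,m_2\in W^{1,20}(\R^2)$.
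\end{proposition}

\begin{proof}
Let $S_1=100$ and $S_{n+1}=e^{10S_n}$. Put
\[
Q_n=[\log S_n,S_n]\times[-5,5],\qquad z_n=(S_n+10,0),\qquad\varepsilon_n=e^{-S_n},
\]
and let $\Gamma_n$ be the union of the left, top and bottom sides of $Q_n$. Choose smooth functions $\omega_n,\chi_n$ with values in $[0,1]$ as follows. The function $\omega_n$ equals $1$ within distance $\frac12$ of $\Gamma_n$ and vanishes beyond distance $1$. The function $\chi_n$ equals $1$ on $B_{\varepsilon_n}(z_n)$ and vanishes outside $B_{2\varepsilon_n}(z_n)$. Define
\[
V=\sqrt{1+|x|^2}-1+\sum_{n\ge1}\big(S_n^4\omega_n+\varepsilon_n^{-2}\chi_n\big).
\]
The terms of the sum have disjoint supports, and (H1), (H2) hold with $b=1$, $\delta=4$.

Suppose that a solution exists. Write $m=m_1$, $u=u_1-u_1(0)$, $v=-\nabla H(\nabla u)$ and $h=-\Delta u+H(\nabla u)$. Then $h-V$ is bounded. We take $n$ large and drop the index; constants do not depend on $n$. The earlier terms of the sum are at most $S$, and the later ones vanish in $B_{5S}$. Thus
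\[
|h|\le CS+S^4\omega+\varepsilon^{-2}\chi\ \text{ in }B_{5S},\qquad h\ge1+S^4\omega+\varepsilon^{-2}\chi\ \text{ for }|x|\ge\log S-2 .
\]

\emph{Step 1: the size of $u$.} Let $D=\{x\in\overline B_{4S}:\operatorname{dist}(x,\Gamma)\ge2,\ |x-z|\ge1\}$. By \eqref{grad}, $|\nabla u|\le CS$ in $D$ and $|\nabla u|+|v|\le CS^4$ in $Q$. Every point of $D$ is joined to $0$ within $D$ by a path of length at most $CS$. Hence $|u|\le T:=C_1S^2$ in $D$, for some constant $C_1$.

The function $u$ has no local minimum where $h>0$, so $u\ge-T$ in all of $B_{4S}$. In $B_1(z)$ we have $-\Delta u\le CS+\varepsilon^{-2}\chi$, and Green's representation gives $u\le T+CS+C\log(1/\varepsilon)$. So $|u|\le2T$ in $B_1(z)$.

For a ball $B_s(y)$ and any $A>u(y)-\inf_{B_s(y)}u$, the function $u+A|x-y|^2/s^2$ has an interior minimum. Evaluating the equation there gives
\[
\inf_{B_s(y)}h\le4A/s^2+C_H(2A/s)^\gamma .
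\]
We apply this to $B_{1/2}(y)$ with $y\in\Gamma$, noting that $4/\gamma>3$, and to $B_\varepsilon(z)$, noting that $\gamma<2$. The result is
\begin{equation}\label{wall}
u\ge S^3\ \text{ on }\Gamma,\qquad\operatorname{osc}_{B_\varepsilon(z)}u\ge c .
\end{equation}

\emph{Step 2: a lower bound for $m(z)$.} Since $|v|^r=C|\nabla u|^\gamma$, estimate \eqref{cacc} gives $\|v\|_{L^{10}(B_1(x))}\le CS^{2/5}$ for $|x|\le3S$. So Lemma \ref{lem:harnack} applies with $\rho=S^{-1/2}$ and a uniform constant. A chain of such balls gives
\begin{equation}\label{chain}
m(x)\le e^{C\sqrt S\,(1+|x-y|)}\,m(y)\qquad\text{for }x,y\in B_{2S}.
\end{equation}
Taking for $x$ a fixed point where $m>0$, we find $m\ge e^{-C\sqrt S\log S}$ on the unit disc $B\subset D\cap Q$ centered at $(\log S+4,0)$.

Let $\Phi$ be smooth, concave and nondecreasing, with $\Phi'=1$ on $(-\infty,T]$ and $\Phi=0$ on $[T+1,\infty)$. Let $\eta=\eta(x_1)$ be a cut-off function equal to $1$ for $x_1\le S-2$ and to $0$ for $x_1\ge S-1$. By \eqref{wall}, $\eta\,\Phi(u)$ vanishes near $\partial Q$. Inequality \eqref{lyap}, which uses only the two equations, therefore holds with the integrals taken over $Q$. Since $h\ge1$ and $|\Phi(u)|\le2T+1$ in $Q$, it gives
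\[
\int_Bm\le CS^6\sup_{Q\cap\{x_1\ge S-2\}}m .
\]
The set on the right lies within distance $13$ of $z$. By \eqref{chain} again, $m(z)\ge e^{-C\sqrt S\log S}$.

\emph{Step 3: contradiction.} Let $d=\exp(-S^{3/4})$. By the Fokker--Planck equation, the equation in \eqref{serrin} holds for
\[
U(y)=\frac{u(z+dy)}{2T},\qquad a(y)=\frac{m(z+dy)}{m(z)},\qquad E(y)=\Big(\frac d{2T}\Big)^{\gamma-1}\frac{(\nabla m)(z+dy)}{\gamma C_H\,m(z)} .
\]
Step 1 gives $|U|\le1$. Since $m\in W^{1,20}(\R^2)$, Morrey's inequality and Step 2 give
\[
\|a-1\|_{L^\infty(B_1)}\le\frac{Cd^{9/10}}{m(z)}\to0,\qquad\|E\|_{L^{20}(B_1)}\le\frac{Cd^{1/9-1/10}}{m(z)}\to0\qquad\text{as }n\to\infty.
\]
As $20>18=N/(\gamma-1)$, Serrin's estimate applies. It yields $\operatorname{osc}_{B_\varepsilon(z)}u\le CS^2(\varepsilon/d)^\theta\to0$, which contradicts \eqref{wall}.
\end{proof}

\end{appendices}

\end{document}
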